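# A proof of Zudilin's denominator conjecture for linear forms in odd zeta values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zudilin conjectured that one factor can be removed from the natural common denominator of the general very-well-poised linear forms in odd zeta values. Krattenthaler and Rivoal proved the symmetric case. We prove the conjecture for all parameters, with the predicted successive maxima. We also treat even zeta values and alternating series, and obtain a further explicit common divisor. The proof compares an arithmetic restriction on denominators with an analytic bound on size, and uses no hypergeometric transformation or recurrence.

## 1. Introduction

Let $D_n=\operatorname{lcm}(1,\dots,n)$ and $D_0=1$. Fix integers $r\ge1$ and $q\ge r+2$. Let $h_0,h_1,\dots,h_q$ be positive integers such that $2(h_1+\dots+h_q)\le(q-r)h_0$ and such that the numbers
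$$
e_{0j}=h_j-1\quad(1\le j\le q),\qquad e_{jj'}=h_0-h_j-h_{j'}\quad(1\le j<j'\le q)\tag{1}
$$
are nonnegative. List the numbers (1), with multiplicity, as $m_1\ge m_2\ge\cdots$. Write $e_{j'j}=e_{jj'}$.

Split $\{1,\dots,q\}$ into $r$ nonempty ordered lists, called *paths*, and put
$$
\Pi=\prod_{\text{paths }(j_1,\dots,j_f)}\frac{e_{j_1j_2}!\,e_{j_2j_3}!\cdots e_{j_{f-1}j_f}!}{e_{0j_1}!\,e_{0j_f}!}.
$$
Zudilin's normalization [Z1, §9] corresponds to the paths $(j,j+r,j+2r,\dots)$, $1\le j\le r$. With $\varepsilon=(-1)^{q-r}$, define
$$
R(t)=\Pi\,(2t+h_0)\frac{\Gamma(t+h_0)^r}{\Gamma(t+1)^r}\prod_{j=1}^q\frac{\Gamma(t+h_j)}{\Gamma(t+1+h_0-h_j)},\qquad
F=\frac1{(r-1)!}\sum_{t=0}^\infty\varepsilon^tR^{(r-1)}(t).
$$

For odd $q$ and $r$, the number $F$ is a rational linear form in $1,\zeta(r+2),\zeta(r+4),\dots,\zeta(q-2)$. This family contains Apéry's approximations to $\zeta(3)$. Up to normalization, it also contains the forms with which Zudilin proved that one of $\zeta(5),\zeta(7),\zeta(9),\zeta(11)$ is irrational. The common denominator given in [Z1, (9.3)] is $D_{m_1}^rD_{m_2}\cdots D_{m_{q-r}}$. Zudilin conjectured that the last factor is unnecessary.

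**Conjecture** ([Z1, §9]). For odd $q$ and $r$ with $q\ge r+4$,
$$
D_{m_1}^rD_{m_2}\cdots D_{m_{q-r-1}}\,F\in\mathbb Z\zeta(q-2)+\mathbb Z\zeta(q-4)+\dots+\mathbb Z\zeta(r+2)+\mathbb Z .
$$

### Previous results

For $(q,r)=(5,1)$, Bailey's transformation relates $F$ to the forms of Rhin and Viola, for which three factors $D_m$ suffice; see [RV] and [Z1, §§2–5].

The best result in arbitrary weight is due to Krattenthaler and Rivoal [KR, Théorème 1]. Using Andrews' multiple-sum transformation, they proved Rivoal's denominator conjecture up to a factor $2$. That conjecture concerns symmetric series, where $h_1=\dots=h_q$. They left Zudilin's asymmetric conjecture open [KR, §1 and §17.1], and to my knowledge it has remained open. Jouhet and Mosaki [JM] proved a basic hypergeometric analogue, again for symmetric series.

### The new result

Put $\zeta_\varepsilon(s)=\sum_{n\ge1}\varepsilon^nn^{-s}$.

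**Theorem 1.** *For all $r\ge1$ and $q\ge r+2$, all parameters as above, and every choice of paths,*
$$
D_{m_1}^rD_{m_2}\cdots D_{m_{q-r-1}}\,F\in\mathbb Z+\sum_{\substack{r<s\le q-2\\ s\equiv q\ (\mathrm{mod}\ 2)}}\mathbb Z\,\zeta_\varepsilon(s).
$$
*The inclusion remains true after the left side is divided by the positive integer $\Psi(m_{q-r-1})$ defined in (8). In particular, Zudilin's conjecture is true.*

Theorem 2 below gives the corresponding saving for a wider class of series, which contains those of [KR]. Section 6 shows that Theorem 1 becomes false if closed cycles of indices are allowed in $\Pi$ alongside the paths. No new irrationality statement is claimed here.

### Method

The argument resembles one of Niedbala Giraudin [N], who proves without creative telescoping that two families of linear forms in $1$ and $\zeta(2)$ add up to zero. Their leading coefficients cancel. What remains has a controlled denominator and is too small for that denominator, so it vanishes exactly. As in [Z3], the arithmetic information from two constructions then applies to the same numbers.

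We compare denominator and size over $\mathbb Z[z,z^{-1}]$ instead of $\mathbb Z$. The limit $n\to\infty$ is replaced by $z$ tending to a root of unity, in the spirit of the $q$-microscope of Guo and Zudilin [GZ].

Each coefficient of $F$ is deformed into a sum of rational functions of $z$ with cyclotomic denominators. The function $R$ has two mirror-image factorizations. At a given root of unity, either one of them shows that a term is smaller than expected, or that term has a partner with the opposite leading coefficient. The sum is therefore too small for its expected denominator. Its numerator must vanish, and a cyclotomic factor cancels. Setting $z=1$ then handles all primes at once.

## 2. A general setting

### 2.1. Rational functions attached to a graph

Let $I$ and $J$ be disjoint finite sets with $A=|J|-|I|\ge2$, and put $\varepsilon=(-1)^A$. Set $\sigma_x=1$ for $x\in J$ and $\sigma_x=-1$ for $x\in I$. Choose an integer $h_0$ and an integer parameter $h_x$ for each $x\in I\cup J$.

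Let $G$ be a multigraph on $I\cup J$ in which every vertex has degree two (a loop counts twice) and no edge has both ends in $I$. Give its edges the weights
$$
e=h_0-h_j-h_{j'}\quad(j,j'\in J),\qquad e=h_j-h_i\quad(i\in I,\ j\in J).
$$
We assume that all weights are nonnegative, and that

**(C)** $G$ becomes connected when vertices with equal parameters are identified.

There are $2|I|$ edges of type $IJ$ and $A$ edges of type $JJ$. Put $\Pi=\prod_{JJ}e!\big/\prod_{IJ}e!$ and
$$
R(t)=\Pi\,(2t+h_0)\prod_x\left(\frac{\Gamma(t+h_x)}{\Gamma(t+1+h_0-h_x)}\right)^{\sigma_x}
=\Pi\,(2t+h_0)\prod_{l\in\mathbb Z}(t+l)^{-n(l)},
$$
where
$$
n(l)=\sum_x\sigma_x\bigl(\mathbf 1[l\ge h_x]+\mathbf 1[l\le h_0-h_x]-1\bigr).
$$
Then
$$
n(h_0-l)=n(l),\qquad N:=\sum_ln(l)=\sum_x\sigma_x(h_0-2h_x+1)\equiv A(h_0+1)\pmod2.\tag{2}
$$
We assume $N\ge3$, that is, $R(t)=O(t^{-2})$. Let $\mathcal P=\{k:n(k)>0\}$.

The setting of §1 is the special case where $J=\{1,\dots,q\}$ and $I$ consists of $r$ vertices with parameter $1$. Each path is closed into a cycle through its own vertex of $I$. Condition (C) holds, and $N\ge q+r\ge4$.

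Orient each cycle of $G$. Then $R(t)/(2t+h_0)$ is the product over the edges of
$$
\frac{e!}{(t+h_j)_{e+1}}\ \ (j\to j'),\qquad
\frac{(t+h_i)_e}{e!}\ \ (j\to i),\qquad
\frac{(t+1+h_0-h_j)_e}{e!}\ \ (i\to j),\tag{3}
$$
where $(t)_e=t(t+1)\cdots(t+e-1)$. In particular, all poles of $R$ have order at most $A$. Reversing the orientation gives a second factorization of the same function.

### 2.2. The linear forms

Write
$$
R(t)=\sum_{k\in\mathcal P}\sum_{\alpha=1}^A\frac{B_{\alpha,k}}{(t+k)^\alpha},\qquad
\rho_\alpha=\sum_{k\in\mathcal P}\varepsilon^kB_{\alpha,k}.
$$
Since $R(-h_0-t)=(-1)^{N+1}R(t)$, we have $B_{\alpha,h_0-k}=(-1)^{N+1+\alpha}B_{\alpha,k}$. By (2), $\rho_\alpha=0$ when $\alpha\equiv A\pmod2$. Also $\rho_1=0$: for odd $A$ this is the parity statement, and for even $A$ it follows from $R(t)=O(t^{-2})$.

Let $s\ge1$. Suppose that $b$ is one of the parameters $h_x$ and that $b\le\min\mathcal P$. Summing the partial fractions gives
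$$
\frac1{(s-1)!}\sum_{t\ge1-b}\varepsilon^tR^{(s-1)}(t)
=\rho_0+(-1)^{s-1}\sum_{\substack{2\le\alpha\le A-1\\ \alpha\not\equiv A\ (2)}}\binom{\alpha+s-2}{s-1}\rho_\alpha\,\zeta_\varepsilon(\alpha+s-1),\tag{4}
$$
where
$$
\begin{aligned}
\rho_0&=(-1)^s\sum_{k,\alpha}\varepsilon^kB_{\alpha,k}\binom{\alpha+s-2}{s-1}\sum_{a=1}^{k-b}\frac{\varepsilon^a}{a^{\alpha+s-1}}\\
&=\sum_{k\in\mathcal P}\varepsilon^k\operatorname*{Res}_{y=0}\left(R(y-k)\sum_{a=1}^{k-b}\frac{\varepsilon^a}{(y-a)^s}\right).
\end{aligned}\tag{5}
$$
When $s=1$ and $\varepsilon=1$, one first truncates the series and uses $\rho_1=0$.

### 2.3. Comparing the two factorizations

Fix an integer $d\ge2$, not necessarily prime. For $k\in\mathbb Z$ put
$$
u_x=u_x(k)=\left\lfloor\frac{k-h_x}d\right\rfloor,\qquad
v_x=v_x(k)=\left\lfloor\frac{h_0-h_x-k}d\right\rfloor .
$$
For $a\in\mathbb Z$,
$$
n(k+ad)=\sum_x\sigma_x\bigl(\mathbf 1[a\ge-u_x]+\mathbf 1[a\le v_x]-1\bigr).\tag{6}
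$$
Define
$$
N_k=\sum_an(k+ad)=\sum_x\sigma_x(u_x+v_x+1),\qquad
P=\sum_{JJ}\left\lfloor\frac ed\right\rfloor-\sum_{IJ}\left\lfloor\frac ed\right\rfloor,\qquad
\nu_k=P+A-N_k .
$$
Call $k$ **balanced** if $u_x-v_x$ has the same value $\delta$ at every vertex $x$. This property depends only on $k$ modulo $d$.

**Lemma 1.** *We have $\nu_k\ge0$. If $k$ is not balanced, then $\nu_k\ge1$.*

*Proof.* To the three kinds of factor in (3) attach, respectively, the integers
$$
\lfloor e/d\rfloor-u_j-v_{j'},\qquad u_i-u_j-\lfloor e/d\rfloor,\qquad v_i-v_j-\lfloor e/d\rfloor .
$$
Each has the form $\lfloor X+Y\rfloor-\lfloor X\rfloor-\lfloor Y\rfloor$, so it is nonnegative. Every vertex has one incoming and one outgoing edge. Hence these integers add up to $P-\sum_x\sigma_x(u_x+v_x)=\nu_k$. The same holds for the reversed orientation.

If $\nu_k=0$, all these integers vanish for both orientations. An edge $\{j,j'\}$ then gives $u_j+v_{j'}=u_{j'}+v_j$. An edge $\{i,j\}$ gives $u_i-u_j=v_i-v_j$. Thus $u_x-v_x$ agrees at the two ends of every edge. It also agrees at vertices with equal parameters. By (C), $k$ is balanced. ∎

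For balanced $k$, put
$$
k^*=h_0-k+d\delta .
$$
Then, for every $x$,
$$
u_x(k^*)=v_x(k)+\delta=u_x(k),\qquad v_x(k^*)=u_x(k)-\delta=v_x(k).\tag{7}
$$
By (6), $n(k^*+ad)=n(k+ad)$ for all $a$. So $k\mapsto k^*$ is an involution on the balanced elements of $\mathcal P$, and it preserves $N_k$ and $\nu_k$.

Finally, define
$$
\psi(d)=\min_{k\in\mathcal P}\bigl(\nu_k-\mathbf 1[k\text{ is not balanced}]\bigr),\qquad
\Psi(m)=\prod_{p^a\le m}p^{\psi(p^a)}.\tag{8}
$$
The product is over prime powers with $a\ge1$. By Lemma 1, $\psi(d)\ge0$, so $\Psi(m)$ is a positive integer.

**Theorem 2.** *Let the integer $m$ be at least every edge weight and at least $\max\mathcal P-b$. Then*
$$
D_m^{A+s-2}\rho_0\in\Psi(m)\mathbb Z,\qquad
D_m^{A-1-\alpha}\rho_\alpha\in\Psi(m)\mathbb Z\quad(1\le\alpha\le A-1).
$$

## 3. Denominator versus size

For $a\in\mathbb Z$ let $[a]=(1-z^a)/(1-z)$, so that $[-a]=-z^{-a}[a]$. Let $\Phi_d$ be the $d$-th cyclotomic polynomial, and put
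$$
\mathcal A=\mathbb Z[z,z^{-1},\Phi_2^{-1},\Phi_3^{-1},\dots].
$$
Each $[a]$ with $a\ne0$ is a unit of $\mathcal A$. Evaluation at $z=1$ is a ring homomorphism $\mathcal A\to\mathbb Q$. Write $\operatorname{ord}_d$ for the order of vanishing at $\xi_d=\exp(2\pi\sqrt{-1}/d)$.

**Lemma 2.** *Let $X\in\mathcal A$, and let $w(d)$, $d\ge2$, be integers, all but finitely many zero. Suppose that $\operatorname{ord}_dX\ge-w(d)$ for every $d\ge2$; equivalently, $X(z)=O(|z-\xi_d|^{-w(d)})$ as $z\to\xi_d$. Then*
$$
X(1)\prod_{p^a}p^{w(p^a)}\in\mathbb Z .
$$

*Proof.* Write $X\prod_d\Phi_d^{w(d)}$ as an element of $\mathbb Z[z,z^{-1}]$ divided by a product of polynomials $\Phi_d$ with $d\ge2$. This quotient is bounded near each $\xi_d$. If $\Phi_d$ occurs in the denominator, the numerator must therefore vanish at $\xi_d$. Since $\Phi_d$ is monic and irreducible, it divides the numerator in $\mathbb Z[z,z^{-1}]$. Repeated cancellation gives $X\prod_d\Phi_d^{w(d)}\in\mathbb Z[z,z^{-1}]$.

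Now set $z=1$. We have $\Phi_d(1)=p$ if $d$ is a power of the prime $p$, and $\Phi_d(1)=1$ otherwise. ∎

Fix $\alpha\in\{0,1,\dots,A-1\}$. We construct $X\in\mathcal A$ with $X(1)=\rho_\alpha$. Let $\Pi(z)$ be obtained from $\Pi$ by replacing each $e!$ with $[1][2]\cdots[e]$. Thus $\operatorname{ord}_d\Pi(z)=P$. Put $L_a(y)=[a]+z^ay$, and define a kernel $K_k$ and an integer $\kappa$ by
$$
\begin{aligned}
K_k(y)&=y^{\alpha-1},&\kappa&=\alpha-1&&\text{if }\alpha\ge1,\\
K_k(y)&=\sum_{a=1}^{k-b}\varepsilon^aL_{-a}(y)^{-s},&\kappa&=-s&&\text{if }\alpha=0 .
\end{aligned}
$$
We also need the weights
$$
\omega_k=\varepsilon^kz^{E(k)},\qquad E(k)=\tfrac12k\bigl(A(k-h_0)-N+2\bigr).
$$
By (2), $2E(k)\equiv Ak(k+1)\equiv0\pmod2$, so $E(k)$ is an integer. Define
$$
X_k=\omega_k\Pi(z)\operatorname*{Res}_{y=0}\left(\bigl([h_0-2k]+2y\bigr)K_k(y)\prod_lL_{l-k}(y)^{-n(l)}\right),\qquad X=\sum_{k\in\mathcal P}X_k.\tag{9}
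$$
Here $L_0=y$, and every other $L_a$ is a unit of $\mathcal A[[y]]$. Hence $X_k\in\mathcal A$. At $z=1$ we have $L_a(y)=a+y$. Therefore $X(1)=\rho_\alpha$, using (5) when $\alpha=0$.

## 4. Cancellation at a root of unity

Fix $d\ge2$, write $\xi=\xi_d$, and put
$$
W_k=N_k-1-\kappa-P=A-1-\kappa-\nu_k.\tag{10}
$$

**Lemma 3.** *Let $k\in\mathcal P$.*

*(a) We have $\operatorname{ord}_dX_k\ge-W_k$.*

*(b) If $k$ is balanced, then $\operatorname{ord}_d(X_k+X_{k^*})\ge1-W_k$.*

*(c) If $k-b<d$ and no other element of $\mathcal P$ is congruent to $k$ modulo $d$, then $\operatorname{ord}_dX_k\ge P$.*

*Proof.* (a) The function $\eta=[d]$ has a simple zero at $\xi$. Substitute $y=\eta\tau$. As $z\to\xi$, uniformly for $|\tau|\le\frac12$,
$$
L_a(\eta\tau)=
\begin{cases}
\eta\,\bigl(\tau+a/d+O(\eta)\bigr),&d\mid a,\\
[a]_\xi+O(\eta),&d\nmid a.
\end{cases}
$$
Here $[a]_\xi$ is the value of $[a]$ at $\xi$, which is nonzero when $d\nmid a$. For $z$ near $\xi$, the only possible pole in the disc is $\tau=0$. We may therefore compute the residue in (9) on the circle $|\tau|=\frac12$.

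On this circle, $K_k(\eta\tau)=\eta^\kappa(\overline K_k(\tau)+O(\eta))$, where
$$
\overline K_k(\tau)=\tau^{\alpha-1}\quad(\alpha\ge1),\qquad
\overline K_k(\tau)=\sum_{a=1}^{\lfloor(k-b)/d\rfloor}\frac{\varepsilon^{ad}}{(\tau-a)^s}\quad(\alpha=0).
$$
It follows that
$$
X_k=\Pi(z)\,\eta^{1+\kappa-N_k}\Bigl(\omega_k(\xi)\,[h_0-2k]_\xi\,U_kV_k+O(\eta)\Bigr),\tag{11}
$$
with
$$
U_k=\prod_{l\not\equiv k\ (d)}[l-k]_\xi^{-n(l)},\qquad
V_k=\operatorname*{Res}_{\tau=0}\left(\overline K_k(\tau)\prod_a(\tau+a)^{-n(k+ad)}\right).
$$
This proves (a).

(b) Recall that $b$ is one of the $h_x$. By (6) and (7), $N_{k^*}=N_k$ and $V_{k^*}=V_k$. It remains to compare the other three factors in (11).

Put $\lambda=h_0-2k$. By (2), $N\lambda$ is even. Since $h_0-2k^*\equiv-\lambda\pmod d$,
$$
[h_0-2k^*]_\xi=-\xi^{-\lambda}[h_0-2k]_\xi.\tag{12}
$$

In $U_{k^*}$, replace $l$ by $h_0-l$ and use $[k-l]_\xi=-\xi^{k-l}[l-k]_\xi$. The symmetry of $n$ gives $\sum_l(l-k)n(l)=N\lambda/2$, and the terms with $l\equiv k$ contribute multiples of $d$ to this sum. Since $k$ is balanced, $N_k\equiv A(\delta+1)\pmod2$. Thus
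$$
U_{k^*}=(-1)^{N-N_k}\xi^{N\lambda/2}U_k=(-1)^{A(h_0+\delta)}\xi^{N\lambda/2}U_k.\tag{13}
$$

Finally, $k^*-k=\lambda+d\delta$ and $k^*+k-h_0=d\delta$. Hence
$$
E(k^*)-E(k)=\tfrac12(\lambda+d\delta)(Ad\delta-N+2)=\lambda-\tfrac12N\lambda+\tfrac12dY,
$$
where $Y=\delta(A\lambda+Ad\delta-N+2)\equiv A\delta(d+1)\pmod2$. We have $\xi^{dY/2}=(-1)^Y$ and $\varepsilon^{k^*-k}=(-1)^{A(h_0+d\delta)}$. Therefore
$$
\omega_{k^*}(\xi)=(-1)^{A(h_0+\delta)}\xi^{\lambda-N\lambda/2}\,\omega_k(\xi).\tag{14}
$$

The multipliers in (12), (13) and (14) have product $-1$. So the leading terms in (11) for $k$ and $k^*$ are opposite. This proves (b), including the case $k=k^*$.

(c) Under these hypotheses, every $L_a$ with $a\ne0$ that occurs in (9) with a negative exponent has $d\nmid a$. The Taylor coefficients of its inverse are regular at $\xi$. Hence the residue is regular at $\xi$. ∎

A sum of the $X_k$ over a set of balanced elements stable under $*$ equals $\frac12\sum(X_k+X_{k^*})$. Apply (b) to the balanced elements of $\mathcal P$ and (a) to the others. By (8) and (10),
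$$
\operatorname{ord}_dX\ge-(A-2-\kappa)+\psi(d)\qquad\text{for every }d\ge2.\tag{15}
$$

**Proof of Theorem 2.** For $d>m$ we have $P=0$, and Lemma 3(c) applies to every $k\in\mathcal P\subset[b,b+m]$. Thus $\operatorname{ord}_dX\ge0$. For $d\le m$, use (15). Now apply Lemma 2 with $w(d)=A-2-\kappa-\psi(d)$ for $d\le m$ and $w(d)=0$ otherwise, noting that $D_m=\prod_{p^a\le m}p$. ∎

## 5. Proof of Theorem 1

Return to the setting of §1, where $A=q-r$. Since the paths are arbitrary, we may relabel so that $h_1\le\dots\le h_q$. Put
$$
H_j=\{l\in\mathbb Z:h_j\le l\le h_0-h_j\},\qquad c(l)=\#\{j:l\in H_j\}.
$$
The sets $H_j$ are nested, so $l\in H_j$ if and only if $j\le c(l)$. The formula for $n(l)$ gives
$$
n(l)\le c(l)-r\quad(l\in H_1),\qquad n(l)\le0\quad(l\notin H_1).\tag{16}
$$
It also gives $n(l)\le-r$ for $1\le l<h_1$. So $R^{(r-1)}$ vanishes at $-1,\dots,1-h_1$, and $F$ is the left side of (4) with $s=r$ and $b=h_1$. In particular, $\kappa\ge-r$ for every $\alpha$.

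For $d\ge2$ put
$$
g_0=\#\{j:e_{0j}\ge d\},\qquad g_1=\#\{(j,j'):1\le j<j'\le q,\ e_{jj'}\ge d\},\qquad M=g_0+g_1.
$$
Set $w(d)=0$ if $M=0$, and $w(d)=r-1+\min(M,A-1)$ otherwise. Then
$$
\prod_{p^a}p^{w(p^a)}=D_{m_1}^rD_{m_2}\cdots D_{m_{A-1}}.
$$
If $d\le m_{A-1}$, that is, $M\ge A-1$, then (15) gives $\operatorname{ord}_dX\ge-w(d)+\psi(d)$. By Lemma 2 and (4), it remains to prove that
$$
\operatorname{ord}_dX\ge-w(d)\qquad\text{when }M\le A-2.\tag{17}
$$
Assume from now on that $M\le A-2$.

**Step 1: the parameters are small.** The $A-1$ numbers $e_{12}\ge\dots\ge e_{1A}$ cannot all be at least $d$, so $e_{1A}<d$. Similarly $e_{01}<d$, so $h_1\le d$. Since $A<q$, we have $2h_A\le h_A+h_q\le h_0$. Therefore
$$
h_0-2h_1\le2e_{1A}<2d,\qquad h_q\le e_{1A}+h_1<2d.\tag{18}
$$
Thus $H_1$ contains at most two elements of each residue class modulo $d$, and $\lfloor e_{0j}/d\rfloor\le1$ for all $j$.

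The factor $e_{0j}!$ occurs twice in the denominator of $\Pi$ only when $j$ forms a path by itself. Since $q>r$, there are at most $r-1$ such paths. Hence
$$
P\ge-(g_0+r-1),\qquad\text{and}\qquad P\ge0\ \text{ if }g_0=0.\tag{19}
$$
In particular, $P\ge-w(d)$.

**Step 2: classes with one element in $H_1$.** Suppose that $k\in\mathcal P$ is the only element of its class in $H_1$. Then Lemma 3(c) applies, and $\operatorname{ord}_dX_k\ge P\ge-w(d)$.

**Step 3: classes with two elements in $H_1$.** Suppose that $k\in\mathcal P$ and that $k'=k\pm d$ lies in $H_1$. Put $c=c(k)\ge r+1\ge2$ and $c'=c(k')\ge1$. By (16), $N_k\le c+c'-2r$. So (10) and (19) give
$$
W_k\le g_0+c+c'-2.\tag{20}
$$

Let $c_1=\min(c,c')$ and $c_2=\max(c,c')$. If $j\le c_1$ and $j<j'\le c_2$, then one of $k,k'$ lies in $H_j$ and the other in $H_{j'}$. This forces $d=|k-k'|\le e_{jj'}$. Consequently
$$
g_1\ge\sum_{j=1}^{c_1}(c_2-j)\ge
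\begin{cases}
c+c'-2,&c\ne c',\\
c+c'-3,&c=c'.
\end{cases}
$$
Also $g_1\ge c_2-1\ge1$, so $w(d)=r-1+g_0+g_1$.

Call $k$ *exceptional* if $r=1$ and $c=c'$. If $k$ is not exceptional, (20) gives $W_k\le w(d)$, and Lemma 3(a) suffices. If $k$ is exceptional, (20) gives $W_k\le w(d)+1$.

**Step 4: exceptional elements are balanced.** Let $k$ be exceptional, and write $\{k,k'\}=\{k_-,k_+\}$ with $k_+=k_-+d$. By (18), $k_-<h_0/2<k_+$. Put $\mu=\max(k_-,h_0-k_+)$. Since $c-1\le g_1\le M\le q-3$, we have $c\le q-2$. We compute $(u_x,v_x)$ at $k_-$.

- For $j\le c$, the elements of $H_j$ in the class of $k$ are exactly $k_-$ and $k_+$. Thus $(u_j,v_j)=(0,1)$.

- For $j>c$, neither $k_-$ nor $k_+$ lies in $H_j$, so $h_j>\mu$. There is another index $j'>c$, and $h_j\le h_0-h_{j'}<h_0-\mu$. Hence both $h_j$ and $h_0-h_j$ lie strictly between $k_-$ and $k_+$. Thus $(u_j,v_j)=(-1,0)$.

- If $\mu\ge d$, then $e_{0j}\ge d$ for all $j>c$. This would give $M\ge(q-c)+(c-1)=q-1$, which is impossible. So $1\le k_-<d$ and $1\le h_0-k_+<d$. The vertex of $I$, whose parameter is $1$, therefore has $(u,v)=(0,1)$.

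In all cases $u_x-v_x=-1$. So $k_-$ is balanced, and hence so is $k$.

Now $k+ad\in H_j$ if and only if $-u_j(k)\le a\le v_j(k)$. By (7), the exceptional elements therefore form a set stable under $*$. By Lemma 3(b), their total contribution to $X$ has order at least $1-(w(d)+1)=-w(d)$.

This proves (17), and with it Theorem 1. ∎

## 6. Complements

**An example, and the need for (C).** Take $q=5$, $r=1$ and $(h_0;h_1,\dots,h_5)=(5;1,1,2,2,2)$. Then $D_{m_1}D_{m_2}D_{m_3}=D_3D_2^2=24$. Partial fractions give
$$
\frac F\Pi=\sum_{t\ge0}\frac{2t+5}{(t+1)(t+2)^4(t+3)^4(t+4)}=\frac32\zeta(3)-\frac{173}{96}.
$$
The path $(1,3,4,5,2)$ has $\Pi=4$, so $F=6\zeta(3)-173/24$. The denominator in Theorem 1 is attained exactly.

Now use instead the path $(1,2)$ together with the closed cycle $(3,4,5)$. The factor becomes
$$
\Pi=\frac{e_{12}!\,e_{34}!\,e_{45}!\,e_{35}!}{e_{01}!\,e_{02}!}=6,
$$
in which each of the indices $1,\dots,5$ still occurs twice. But now $24F=216\zeta(3)-519/2$. This is not in $\mathbb Z\zeta(3)+\mathbb Z$, because $\zeta(3)$ is irrational. So the conjecture does not extend to normalizations with closed cycles.

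**The symmetric series.** Krattenthaler and Rivoal consider one half of
$$
R(t)=n!^{A-2Bf}\,(2t+n)\,\frac{(t-fn)_{fn}^B\,(t+n+1)_{fn}^B}{(t)_{n+1}^A},\qquad 2Bf<A.
$$
To obtain this function in §2, take $h_0=n$ and $A$ vertices of $J$ with parameter $0$, each carrying a loop. For each $a=1,\dots,f$, add $B$ double edges, each joining a new vertex of $J$ with parameter $-(a-1)n$ to a new vertex of $I$ with parameter $-an$. All weights equal $n$, and (C) holds. Theorem 2 with $b=0$ and $m=n$ recovers [KR, Théorème 1] for these series: exactly for the constant term, and up to a factor $2$ for the other coefficients.

**Multiple integrals.** Let $r=1$, let $q\ge5$ be odd, and take the path $(1,2,\dots,q)$. Zudilin's identity [Z2, Theorem 5] states that $F$ equals
$$
\mathcal J=\int_{[0,1]^{q-2}}\frac{\prod_{j=1}^{q-2}x_j^{h_{j+1}-1}(1-x_j)^{h_0-h_{j+1}-h_{j+2}}}{\bigl(1-(1-(\cdots(1-x_{q-2})\cdots)x_2)x_1\bigr)^{h_1}}\,dx_1\cdots dx_{q-2}.
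$$
Theorem 1 therefore gives
$$
D_{m_1}\cdots D_{m_{q-2}}\,\mathcal J\in\mathbb Z+\mathbb Z\zeta(3)+\mathbb Z\zeta(5)+\dots+\mathbb Z\zeta(q-2),
$$
with one factor $D_m$ for each integration. This extends Vasilyev's conjecture in odd dimension, treated for equal exponents in [KR, Théorème 2], to these integrals with unequal exponents.

## References

[GZ] V. J. W. Guo and W. Zudilin, *A $q$-microscope for supercongruences*, Adv. Math. **346** (2019), 329–358.

[JM] F. Jouhet and E. Mosaki, *Irrationalité aux entiers impairs positifs d'un $q$-analogue de la fonction zêta de Riemann*, Int. J. Number Theory **6** (2010), 959–988.

[KR] C. Krattenthaler and T. Rivoal, *Hypergéométrie et fonction zêta de Riemann*, Mem. Amer. Math. Soc. **186** (2007), no. 875; arXiv:math/0311114.

[N] D. Niedbala Giraudin, *A new upper bound for the irrationality exponent of $\zeta(2)$*, arXiv:2610.02912 (2026).

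[RV] G. Rhin and C. Viola, *The group structure for $\zeta(3)$*, Acta Arith. **97** (2001), 269–293.

[Z1] W. Zudilin, *Arithmetic of linear forms involving odd zeta values*, J. Théor. Nombres Bordeaux **16** (2004), 251–291; arXiv:math/0206176.

[Z2] W. Zudilin, *Well-poised hypergeometric service for diophantine problems of zeta values*, J. Théor. Nombres Bordeaux **15** (2003), 593–626.

[Z3] W. Zudilin, *Two hypergeometric tales and a new irrationality measure of $\zeta(2)$*, Ann. Math. Qué. **38** (2014), 101–117.
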